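\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Multiplication operators with nondegenerate symbols]{Multiplication operators on the Bergman space with arbitrary nondegenerate symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
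Let $\V(\Phi,\Omega)$ be the von Neumann algebra of operators on the Bergman space of a bounded domain $\Omega\subset\C^d$ that commute with multiplication by the components of $\Phi$ and with their adjoints. For proper $\Phi$, Huang and Zheng proved that its dimension is the number of components of the manifold defined by $\Phi(z)=\Phi(w)$. We determine this algebra for every bounded holomorphic map $\Phi:\Omega\to\C^d$ whose Jacobian is not identically zero. No properness, finite valence, pseudoconvexity or boundary regularity is assumed. Once a removable null set has been added to $\Omega$, the dimension is the number of components that cover both factors with finitely many sheets off a zero variety, and the algebra is the Hecke von Neumann algebra of a monodromy group. On the unit disk this gives a geometric criterion for the irreducibility of $M_\phi$ for every $\phi\in H^\infty(\D)$. We also construct $\phi\in H^\infty(\D)$ for which $\V(\phi,\D)$ is a factor of type III.

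\section{Introduction}

Throughout the paper $\Omega$ is a bounded domain in $\C^d$, $dV$ is Lebesgue measure, and $L^2_a(\Omega)$ is the Bergman space of holomorphic functions in $L^2(\Omega,dV)$. A tuple $\Phi=(\phi_1,\dots,\phi_d)$ of bounded holomorphic functions on $\Omega$ gives the multiplication operators $M_{\phi_j}f=\phi_jf$ on $L^2_a(\Omega)$ and the von Neumann algebra
$$\V(\Phi,\Omega)=\{M_{\phi_j},M_{\phi_j}^*:1\le j\le d\}',$$
whose projections correspond to the joint reducing subspaces of the $M_{\phi_j}$. We call $\Phi$ \emph{nondegenerate} if its Jacobian determinant $J\Phi$ is not identically zero. In that case we write $Z$ for the zero set of $J\Phi$ and put
$$Y=\Omega\setminus Z,\qquad \cS_\Phi=\{(z,w)\in Y\times Y:\Phi(z)=\Phi(w)\}.$$
The projections $p_1,p_2:\cS_\Phi\to Y$ are locally biholomorphic. Locally $\cS_\Phi$ is the graph of a \emph{local inverse} of $\Phi$, that is, of a holomorphic map $\rho$ with $\Phi\circ\rho=\Phi$.

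For a finite Blaschke product $\phi$, Douglas, Sun and Zheng \cite{DSZ} showed that $\dim\V(\phi,\D)$ is the number of components of $\cS_\phi$, and Douglas, Putinar and Wang \cite{DPW} showed that the algebra is abelian. The main theorem of Huang and Zheng \cite[Theorem 1.1]{HZ} extends the dimension formula to all proper maps on bounded domains. They also treat maps holomorphic near $\overline\Omega$ when $\Omega$ is the interior of its closure \cite[Theorem 1.3]{HZ}; see also Tikaradze \cite{Ti} and Ghosh \cite{Gh}. In all these cases the generic fibres of $\Phi$ are finite. Symbols with infinite fibres have been studied on the disk in special classes, notably covering maps \cite{GH2} and thin Blaschke products \cite{GH3,GH4,GHLZ}.

Our purpose is to treat all nondegenerate symbols. Two definitions are needed. A \emph{zero variety} of $\Omega$ is the zero set, possibly empty, of a holomorphic function on $\Omega$ that is not identically zero. We call a component $C$ of $\cS_\Phi$ \emph{admissible} if there is a zero variety $E\supseteq Z$ such that both maps
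$$p_i:C\setminus p_i^{-1}(E)\longrightarrow\Omega\setminus E\qquad(i=1,2)$$
are coverings with finitely many sheets. Their degrees are denoted by $m(C)$ and $n(C)$. This is a two-sided, finite form of the notion of admissible local inverse in \cite{T,HZ}. As in \cite{DSZ,HZ}, we attach to $C$ the sum of $(f\circ\rho)J\rho$ over its branches $\rho$:
$$\cE_Cf(z)=\sum_{w:\,(z,w)\in C}f(w)\frac{J\Phi(z)}{J\Phi(w)},\qquad z\in\Omega\setminus E .$$

Next, let $\widehat\Omega$ be the union of all open sets $O\subset\C^d$ such that $O\setminus\Omega$ is a null set and every $f\in L^2_a(\Omega)$ agrees on $O\cap\Omega$ with a function holomorphic on $O$. Then $\widehat\Omega$ is a domain between $\Omega$ and the interior of $\overline\Omega$, and $\widehat\Omega\setminus\Omega$ is null. The local extensions agree on overlaps because $\Omega$ is dense in $\widehat\Omega$. So $L^2_a(\widehat\Omega)=L^2_a(\Omega)$, the map $\Phi$ extends boundedly, and
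$$\V(\Phi,\Omega)=\V(\Phi,\widehat\Omega).$$
We call $\Omega$ \emph{saturated} if $\widehat\Omega=\Omega$. A domain equal to the interior of its closure is saturated. So is $\widehat\Omega$ for every $\Omega$, and therefore \emph{there is no loss of generality in assuming that $\Omega$ is saturated}. Our main result is the following.

\begin{thm}\label{main}
Let $\Phi:\Omega\to\C^d$ be any bounded nondegenerate holomorphic map on a saturated bounded domain $\Omega$. Then the dimension of $\V(\Phi,\Omega)$, finite or infinite, is the number of admissible components of $\cS_\Phi$.

More precisely, $\cE_C\in\V(\Phi,\Omega)$ for every admissible $C$. For each $T\in\V(\Phi,\Omega)$ there are unique numbers $c_C$ with $\sum_Cm(C)|c_C|^2<\infty$ such that
$$Tf=\sum_{C\ \mathrm{admissible}}c_C\,\cE_Cf,\qquad f\in L^2_a(\Omega),$$
with locally uniform convergence on $Y$.
\end{thm}

For a proper map every component is admissible, and the proof does not use saturation. In this way we recover \cite[Theorem 1.1]{HZ}; see Remark \ref{proper}.

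We also identify the algebra. For $a\in Y$ let
$$[a]=\{w\in Y:(a,w)\text{ lies in an admissible component}\}.$$
Let $G_a$ be the group of permutations $g$ of the countable set $[a]$ with the following property: some loop in $\C^d$ based at $\Phi(a)$ has, for every $w\in[a]$, a $\Phi$-lift in $Y$ running from $w$ to $g(w)$.

\begin{thm}\label{hecke}
Under the assumptions of Theorem \ref{main}, the operators $\cE_C$ generate $\V(\Phi,\Omega)$ as a von Neumann algebra. For almost every $a$, the group $G_a$ is transitive on $[a]$, the stabilizer $H_a$ of $a$ has finite orbits, and $\V(\Phi,\Omega)$ is $*$-isomorphic to the commutant $G_a'$ of the permutation representation of $G_a$ on $\ell^2([a])$.
\end{thm}

In other words, $\V(\Phi,\Omega)$ is the Hecke von Neumann algebra of the pair $(G_a,H_a)$. The closest earlier results are the following. Tikaradze \cite{Ti} obtained a convolution algebra of locally constant functions for maps holomorphic near the closure of certain smooth pseudoconvex domains. For finite Blaschke products, Douglas, Keshari and Xu \cite{DKX} used flat unitary bundles, and Xu \cite{Xu} recently identified the algebra with the orbital algebra of the monodromy group. Group von Neumann algebras were found for covering maps defined on the disk in \cite{GH2} and for regular proper maps in \cite[Corollary 6.1]{HZ}.

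The next corollary frees the finiteness statement in \cite[Theorem 1.3]{HZ} from its conditions on $\partial\Omega$ and on the boundary behaviour of $\Phi$.

\begin{cor}\label{finite}
Let $\Phi$ be bounded and nondegenerate on an arbitrary bounded domain $\Omega$. If $\Phi^{-1}(\Phi(z))$ has at most $k$ points for all $z$ in a set of positive measure, then $\dim\V(\Phi,\Omega)\le k$.
\end{cor}

We now turn to the disk. A \emph{proper correspondence} is an irreducible analytic curve in $\D^2$ whose two projections to $\D$ are proper maps.

\begin{thm}\label{disk}
Let $\phi\in H^\infty(\D)$ be nonconstant.
\begin{itemize}
\item[(1)] Taking closures in $\D^2$ is a bijection from the admissible components of $\cS_\phi$ onto the proper correspondences on which $\phi(z)=\phi(w)$. Hence $M_\phi$ is irreducible on $L^2_a(\D)$ if and only if the diagonal is the only such correspondence.
\item[(2)] If $\V(\phi,\D)$ is finite dimensional, then it equals $\V(B,\D)$ for a finite Blaschke product $B$. In particular it is abelian.
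\end{itemize}
\end{thm}

For thin Blaschke products a criterion of this kind is \cite[Theorem 5.7.2]{GH4}. The problem of finding geometric criteria for given classes of Blaschke products is posed in \cite{GHLZ}.

Finite dimensional algebras and the group algebras of \cite{GH2} have faithful tracial states. In general, however, $m(C)$ and $n(C)$ may differ, and there may be no trace at all. To our knowledge, the following are the first examples of type III.

\begin{thm}\label{three}
For every integer $n\ge1$ there is $\phi\in H^\infty(\D)$ such that $\V(\phi,\D)$ is a factor of type $\mathrm{III}_{1/n}$. There is also $\phi\in H^\infty(\D)$ such that $\V(\phi,\D)$ is a factor of type $\mathrm{I}_\infty$.
\end{thm}

The proofs in \cite{HZ} write an operator locally as a finite combination of local inverses. They need a ball whose preimage is a finite union of biholomorphic copies of it, and a general symbol has no such ball. Instead, we isolate each component of the preimage of a ball by solving a $\bar\partial$-equation on the envelope of holomorphy. We then use power sums to show that the branches which occur in an operator can be continued off a zero variety.

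Section \ref{s2} fixes notation and states the results we quote. In Section \ref{s3} we show that every operator in $\V(\Phi,\Omega)$ has a locally constant kernel. Theorem \ref{main} and Corollary \ref{finite} are proved in Section \ref{s4}, and Theorems \ref{hecke} and \ref{disk} in Section \ref{s5}. Section \ref{s6} contains examples, including those of Theorem \ref{three}.

\section{Preliminaries}\label{s2}

From now on $\Phi$ is bounded and nondegenerate, and we write $\cS=\cS_\Phi$ and $\V=\V(\Phi,\Omega)$. Saturation is not assumed until Section \ref{s4}.

A zero variety $E$ of $\Omega$ has $\sigma$-finite Hausdorff measure $h_{2d-2}$, and $\Omega\setminus E$ is connected \cite[Chapter 14]{Ru}. We also use the following removability theorem; see \cite{Be} or \cite[Theorem 3.1]{HZ}.

\begin{thm}\label{remov}
If $E$ is a zero variety of $\Omega$, then every function in $L^2_a(\Omega\setminus E)$ extends to a function in $L^2_a(\Omega)$.
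\end{thm}

The envelope of holomorphy $\widetilde\Omega$ of $\Omega$ is a connected Stein Riemann domain over $\C^d$ which contains $\Omega$ as an open subset, and to which every holomorphic function on $\Omega$ extends \cite[Section 5.4]{Ho}. If $f$ omits the value $\lambda$, so does its extension, because $1/(f-\lambda)$ also extends. Hence $\Phi$ is bounded on $\widetilde\Omega$. Put
$$X=\{x\in\widetilde\Omega:J\Phi(x)\ne0\}.$$
This is a Stein manifold containing $Y$, and $\Phi:X\to\C^d$ is locally biholomorphic. For a ball $\Delta\subset\C^d$, let $X_\Delta$ be its preimage in $X$. A \emph{sheet} over $\Delta$ is an open subset of $X$ that $\Phi$ maps biholomorphically onto $\Delta$. A sheet is the image of a continuous section, so it is both open and closed in $X_\Delta$.

We give $X$ and $Y$ the measure $\mu=\Phi^*dV$, and all $L^2$ spaces on subsets of $X$ refer to $\mu$, with the exception of $L^2_a(\Omega)$. Let $\cH$ be the space of holomorphic functions in $L^2(Y)$. By Theorem \ref{remov}, $f\mapsto f/J\Phi$ is a unitary map from $L^2_a(\Omega)$ onto $\cH$. It intertwines the multiplication operators, and we use it to let $\V$ act on $\cH$. Every member of $\cH$ extends holomorphically to $X$, although the extension need not be square integrable.

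We need H\"ormander's estimate in the following form. It is the estimate for $(d,1)$-forms in \cite[Th\'eor\`eme 4.1]{De}, which holds for any K\"ahler metric on a Stein manifold. We apply it to the pull-back of the Euclidean metric and to the form $d\phi_1\wedge\dots\wedge d\phi_d\wedge v$.

\begin{thm}\label{horm}
Let $k>0$, $r>0$, $w_0\in\C^d$ and $\psi=k(|\Phi-w_0|^2-r^2)$. Let $v=\sum_jv_j\,d\overline{\phi_j}$ be a smooth $\bar\partial$-closed form on $X$ with all $v_j\in L^2(X)$. Then there is a function $\eta$ with $\bar\partial\eta=v$ and
$$\int_X|\eta|^2e^{-\psi}d\mu\le\frac1k\int_X\sum_j|v_j|^2e^{-\psi}d\mu .$$
\end{thm}

The fibres $Y_w=\{y\in Y:\Phi(y)=w\}$ are countable, and
$$L^2(Y)=\int^\oplus_{\C^d}\ell^2(Y_w)\,dV(w).$$
A subset of $X$ or of $\cS$ is null exactly when its image in $\C^d$ is null. Let $\mathcal D$ be the algebra of multiplications on $L^2(Y)$ by $u\circ\Phi$, where $u$ is a bounded Borel function on $\C^d$. The commutant $\mathcal D'$ consists of the decomposable operators \cite[Section IV.8]{Ta}. Thus each $A\in\mathcal D'$ has a measurable \emph{kernel} $c$ on $\cS$, unique up to a null set, such that
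\begin{equation}\label{kernel}
Ag(x)=\sum_{y\in Y_{\Phi(x)}}c(x,y)g(y)\quad\text{a.e.},\qquad g\in L^2(Y).
\end{equation}
The norm of $A$ is the essential supremum of the norms of the matrices $c|_{Y_w\times Y_w}$. Products and adjoints are computed from these matrices for almost every $w$.

For a union $W$ of components of $\cS$, put $W^{-1}=\{(y,x):(x,y)\in W\}$ and
$$\tau_Wg(x)=\sum_{y:\,(x,y)\in W}g(y).$$
If the fibres of $p_1|_W$ and $p_2|_W$ have at most $m$ and $n$ points respectively, then Schur's test shows that $\tau_W\in\mathcal D'$, $\|\tau_W\|\le\sqrt{mn}$ and $\tau_W^*=\tau_{W^{-1}}$. The cardinality of the fibres of $p_i|_W$ is lower semicontinuous. So a bound on it which holds almost everywhere holds everywhere.

\begin{lem}\label{easy}
If $C$ is admissible, then $\cH$ reduces $\tau_C$ and $\tau_C|_{\cH}\in\V$. The corresponding operator on $L^2_a(\Omega)$ is $\cE_C$.
\end{lem}

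\begin{proof}
For $g\in\cH$, the function $J\Phi\cdot\tau_Cg$ is holomorphic on $\Omega\setminus E$ and square integrable for $dV$. By Theorem \ref{remov}, $\tau_Cg\in\cH$. The same holds for the admissible component $C^{-1}$. So $\tau_C|_\cH$ and $\tau_{C^{-1}}|_\cH$ are adjoint to each other, and both commute with every $M_{\phi_j}$. The last assertion follows from the definitions.
\end{proof}

\section{Locally constant kernels}\label{s3}

The first lemma is an $L^2$ version of the Oka--Weil theorem, proved by the usual weighted $\bar\partial$ argument. What matters here is that $\Phi$ need not be proper on $X_\Delta$.

\begin{lem}\label{runge}
Let $\Delta'\Subset\Delta$ be concentric balls in $\C^d$, and let $g\in L^2(X_\Delta)$ be holomorphic. Then there are holomorphic functions $g_k\in L^2(X)$ with $g_k\to g$ in $L^2(X_{\Delta'})$.
\end{lem}

\begin{proof}
Write $\Delta'=\{|w-w_0|<r\}$. Choose $\chi\in C_c^\infty(\Delta)$ with $\chi=1$ on $\Delta'$. The form $v=g\,\bar\partial(\chi\circ\Phi)$, extended by zero, is smooth, $\bar\partial$-closed and square integrable on $X$. The weight $\psi_k=k(|\Phi-w_0|^2-r^2)$ is negative on $X_{\Delta'}$ and nonnegative wherever $v\ne0$. So the solution $\eta_k$ given by Theorem \ref{horm} satisfies
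$$\int_{X_{\Delta'}}|\eta_k|^2d\mu\le\int_X|\eta_k|^2e^{-\psi_k}d\mu\le\frac1k\int_X\sum_j|v_j|^2d\mu .$$
Since $\psi_k$ is bounded, $\eta_k\in L^2(X)$. Take $g_k=(\chi\circ\Phi)g-\eta_k$.
\end{proof}

The next lemma lifts $\V$ to $L^2(Y)$. The Stone--Weierstrass step is the one used in \cite{GH1,HZ}. For a class of pseudoconvex domains, a density statement like the one below was proved by \c{S}ahuto\u{g}lu and Tikaradze \cite{ST}.

\begin{lem}\label{lift}
The linear span of $\mathcal D\cH$ is dense in $L^2(Y)$. Every $T\in\V$ has a unique extension $\widehat T\in\mathcal D'$, and $T\mapsto\widehat T$ is an injective unital $*$-homomorphism.
\end{lem}

\begin{proof}
Let $D\subset Y$ be a sheet over $\Delta$, and let $K$ be a compact subset of $D$. Choose a concentric ball $\Delta'\Subset\Delta$ containing $\Phi(K)$. The characteristic function $\chi_D$ is holomorphic and square integrable on $X_\Delta$. With $g_k$ as in Lemma \ref{runge} for $g=\chi_D$, we have $g_k|_Y\in\cH$ and $(\chi_{\Phi(K)}\circ\Phi)g_k\to\chi_K$ in $L^2(Y)$. The functions $\chi_K$ span a dense subspace of $L^2(Y)$. This proves the density, and hence the uniqueness of $\widehat T$.

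Let $U\in\V$ be unitary and $f,g\in\cH$. The identity
$$\int_Y(u\circ\Phi)\,Uf\,\overline{Ug}\,d\mu=\int_Y(u\circ\Phi)\,f\,\overline g\,d\mu$$
holds for $u=p\overline q$ with $p,q$ holomorphic polynomials. Both sides are integrals of $u$ against compactly supported complex measures on $\C^d$. By the Stone--Weierstrass theorem these measures coincide, so the identity holds for all bounded Borel $u$. Therefore
$$\sum_k(u_k\circ\Phi)f_k\longmapsto\sum_k(u_k\circ\Phi)Uf_k$$
is a well-defined isometry of the span of $\mathcal D\cH$ onto itself. It extends to a unitary $\widehat U\in\mathcal D'$, and $\widehat U^*$ extends $U^*$. Unitaries span $\V$, so every $T$ has an extension. The algebraic properties follow from uniqueness.
\end{proof}

Let $c_T$ be the kernel of $\widehat T$. Let $\cF$ be the sum of $\cH$ and the space of polynomials in $z_1,\dots,z_d$, regarded as functions on $Y$. Each member of $\cF$ extends holomorphically to $X$ and is square integrable on subsets of $Y$ of finite $\mu$-measure. Since $\Omega$ is bounded, $\cF$ is stable under multiplication by polynomials.

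\begin{prop}\label{const}
Let $T\in\V$.
\begin{itemize}
\item[(1)] After a change on a null set, $c_T$ is constant on each component of $\cS$.
\item[(2)] Every component $C$ on which $c_T\ne0$ is contained in a union $W$ of components with the following properties: the fibres of $p_1|_W$ and $p_2|_W$ have bounded cardinality, and for every $g\in\cF$ the function $\tau_Wg$ agrees almost everywhere with a holomorphic function on $Y$.
\end{itemize}
\end{prop}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Let $g\in L^2(X_\Delta)$ be holomorphic, and extend it by zero. Then $\widehat T(g|_Y)$ agrees almost everywhere on $Y\cap X_\Delta$ with a holomorphic function.
\end{itemize}
Indeed, take $\Delta'$ and $g_k$ as in Lemma \ref{runge}. Since $\widehat T$ commutes with multiplication by $\chi_{\Delta'}\circ\Phi$, the holomorphic functions $T(g_k|_Y)$ converge to $\widehat T(g|_Y)$ in $L^2(Y\cap X_{\Delta'})$. As $\Delta'$ is arbitrary, $(*)$ follows.

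(1) The complex manifold
$$\cS'=\{(x,y)\in Y\times X:\Phi(x)=\Phi(y)\}$$
contains $\cS$ as an open subset. Extend $c_T$ by zero to $\cS'$. Given $(x_0,y_0)\in\cS'$, choose sheets $D_1\ni x_0$ and $D_2\ni y_0$ over the same ball, with $D_1\subset Y$. Let $\rho:D_1\to D_2$ be the map with $\Phi\circ\rho=\Phi$. By (\ref{kernel}),
$$c_T(x,\rho(x))=\widehat T(\chi_{D_2}|_Y)(x)\qquad\text{for almost every }x\in D_1.$$
So by $(*)$, $c_T$ agrees almost everywhere on $\cS'$ with a holomorphic function $c$. The same applies to $T^*$, and $c_T(x,y)=\overline{c_{T^*}(y,x)}$ almost everywhere on $\cS$. Thus $c$ is both holomorphic and antiholomorphic on $\cS$, which proves (1).

(2) Let $c_0\ne0$ be the value of $c$ on $C$, and let $C'$ be the component of $\cS'$ containing $C$. By the identity theorem, $c=c_0$ on $C'$. Since $c=0$ almost everywhere outside $\cS$, the set $C'\setminus\cS$ is null. Put $W=C'\cap\cS$. This set is open and closed in $\cS$. For almost every $w$, the rows and columns of $c|_{Y_w\times Y_w}$ have $\ell^2$ norm at most $\|T\|$. Hence the fibres of $p_1|_W$ and $p_2|_W$ have at most $\|T\|^2/|c_0|^2$ points.

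Let $D\subset Y$ be a sheet over $\Delta$, let $s=(\Phi|_D)^{-1}$, and put
$$X_1=\{y\in X_\Delta:(s(\Phi(y)),y)\in C'\}.$$
This set is open and closed in $X_\Delta$. By the preceding paragraph, $X_1\setminus Y$ is null and $X_1\cap Y$ has finite measure. So for $g\in\cF$ the function $g\chi_{X_1}$ is holomorphic and square integrable on $X_\Delta$. By (\ref{kernel}),
$$\widehat T\big((g\chi_{X_1})|_Y\big)=c_0\,\tau_Wg\qquad\text{almost everywhere on }D.$$
Now $(*)$ completes the proof, since such sheets $D$ cover $Y$.
\end{proof}

From now on $c_T$ denotes the locally constant representative.

\section{Proof of Theorem \ref{main}}\label{s4}

The following proposition is the only place where saturation is used.

\begin{prop}\label{adm}
Suppose that $\Omega$ is saturated. If $T\in\V$ and $c_T\ne0$ on a component $C$ of $\cS$, then $C$ is admissible.
\end{prop}

\begin{proof}
Take $W\supseteq C$ from Proposition \ref{const}. For $g\in\cF$, let $\tau g$ be the holomorphic function on $Y$ that equals $\tau_Wg$ almost everywhere. Since $\tau_W$ is bounded on $L^2(Y)$, we have $\tau\cH\subseteq\cH$.

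\emph{Step 1: the degree.} The function $\tau1$ is integer valued and $Y$ is connected, so $\tau1$ is a constant $m\ge1$. By lower semicontinuity, every fibre of $p_1|_W$ has at most $m$ points, and the set $Y_0$ of points whose fibre has exactly $m$ points is open. It has full measure in $\Omega$. Near each point of $Y_0$, the set $W$ consists of the disjoint graphs of $m$ local inverses $\rho_1,\dots,\rho_m$, and
\begin{equation}\label{trace}
\tau g=\sum_{j=1}^mg\circ\rho_j,\qquad g\in\cF .
\end{equation}

\emph{Step 2: the exceptional variety.} Fix $x_0\in Y_0$ and a linear function $\ell$ on $\C^d$ that separates the points $\rho_j(x_0)$. By Newton's identities, the coefficients of
$$P(x,t)=\prod_{j=1}^m\big(t-\ell(\rho_j(x))\big),\qquad x\in Y_0,$$
are polynomials in the functions $\tau(\ell^k)$. So they extend holomorphically to $Y$. They are bounded, and hence extend to $\Omega$. Let $\delta$ be the discriminant of $P$, and put
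$$h=\det\big[\,J\Phi\cdot\tau(\ell^{\,i+k}/J\Phi)\,\big]_{i,k=0}^{m-1}.$$
Since $\ell^{\,i+k}/J\Phi\in\cH$, the entries belong to $L^2_a(\Omega)$. Thus $h$ is holomorphic on $\Omega$. On $Y_0$ the chain rule gives $J\rho_j=J\Phi/(J\Phi\circ\rho_j)$, so the $(i,k)$ entry is $\sum_j(\ell\circ\rho_j)^{i+k}J\rho_j$. By Vandermonde's formula,
\begin{equation}\label{vand}
h=\delta\prod_{j=1}^mJ\rho_j\qquad\text{on }Y_0 .
\end{equation}
In particular $\delta\, h\, J\Phi$ does not vanish at $x_0$. Let $E$ be its zero variety.

\emph{Step 3: extension of the branches.} Let $O\subset\Omega\setminus E$ be a ball centred at an arbitrary point of $\Omega\setminus E$. On $O$ the roots of $P$ are holomorphic functions $t_1,\dots,t_m$, distinct at every point. Number the branches on $O\cap Y_0$ so that $\ell\circ\rho_j=t_j$. For $g\in\cF$, formula (\ref{trace}) gives
$$\sum_{j=1}^mt_j^k\,(g\circ\rho_j)=\tau(\ell^kg)\quad\text{on }O\cap Y_0,\qquad 0\le k\le m-1 .$$
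By Cramer's rule each $g\circ\rho_j$ extends holomorphically to $O$. Taking the coordinate functions for $g$, we extend $\rho_j$ to a holomorphic map $O\to\C^d$. By continuity (\ref{vand}) holds on $O$, so $J\rho_j$ has no zero there. After shrinking $O$ about its centre, each $\rho_j$ is biholomorphic onto an open set.

\emph{Step 4: the branches stay in $\Omega$.} The set $\rho_j(O)\setminus\Omega$ is contained in $\rho_j(O\setminus Y_0)$, and so it is null. Let $f\in L^2_a(\Omega)$ and $g=f/J\Phi$. On $O\cap Y_0$ we have
$$f\circ\rho_j=(g\circ\rho_j)\,J\Phi/J\rho_j,$$
and the right side extends holomorphically to $O$. Composing with $\rho_j^{-1}$, we get a holomorphic function on $\rho_j(O)$ that equals $f$ almost everywhere, and hence everywhere on $\rho_j(O)\cap\Omega$. Therefore $\rho_j(O)\subseteq\widehat\Omega=\Omega$.

By continuity $\Phi\circ\rho_j=\Phi$ on $O$, and the chain rule then gives $\rho_j(O)\subseteq Y$. The graph of $\rho_j$ is a connected subset of $\cS$ that meets $W$, so it lies in $W$. The $m$ graphs are disjoint because $\ell\circ\rho_j=t_j$. By Step 1 they exhaust $W\cap p_1^{-1}(O)$. Thus $p_1|_W$ is an $m$-sheeted covering over $\Omega\setminus E$.

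The set $C\setminus p_1^{-1}(E)$ is a nonempty open and closed subset of this covering, and $\Omega\setminus E$ is connected. So it is a finite covering too. Applying this to $T^*$ and $C^{-1}$ gives the same conclusion for $p_2$, with another zero variety. The union of the two varieties shows that $C$ is admissible.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{easy}, $\cE_C\in\V$ for admissible $C$. There are at most countably many components. For a function $c=\sum_Cc_C\chi_C$ supported on the admissible ones, put $\|c\|^2=\sum_Cm(C)|c_C|^2$. For almost every $x$ this number equals $\sum_y|c(x,y)|^2$. If it is finite, let $K_cg$ denote the right side of (\ref{kernel}). For each sheet $D\subset Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|K_cg\|_{L^2(D)}\le\|c\|\,\|g\|_{L^2(Y)},\qquad g\in L^2(Y).
\end{equation}
Applying this to the tails of $c$, we see that $\sum_Cc_C\tau_Cg$ converges to $K_cg$ in $L^2(D)$. For $g\in\cH$ the terms are holomorphic, so
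\begin{equation}\label{series}
K_cg=\sum_Cc_C\,\tau_Cg\quad\text{locally uniformly on }Y,\qquad g\in\cH .
\end{equation}

Let $T\in\V$. By Propositions \ref{const} and \ref{adm}, $c_T$ has the above form, and $\|c_T\|\le\|T\|$. So (\ref{series}) is the required expansion. For uniqueness, suppose that $\|c\|<\infty$ and that $K_c$ vanishes on $\cH$. Then it vanishes on $\mathcal D\cH$, and hence on $L^2(Y)$ by Lemma \ref{lift} and (\ref{cs}). Testing on characteristic functions of sheets gives $c=0$.

In particular the $\cE_C$ are linearly independent, and they span $\V$ if they are finite in number. The dimension formula follows. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{finite}.}
The set $\Phi(\widehat\Omega\setminus\Omega)$ is null, and so is its preimage. Hence the hypothesis also holds on $\widehat\Omega$, and we may assume that $\Omega$ is saturated. For almost every $z$, the fibre through $z$ has at least $\sum_Cm(C)$ points. So there are at most $k$ admissible components. \hfill$\square$

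\begin{rem}
Theorem \ref{main} also covers longer tuples of generic rank $d$. Let $\psi$ be bounded and holomorphic on $\Omega$, and let $T\in\V$. By the density in Lemma \ref{lift}, $T$ commutes with $M_\psi$ if and only if $\widehat T$ commutes with multiplication by $\psi$ on $L^2(Y)$. This means that $c_T(z,w)(\psi(z)-\psi(w))=0$ on $\cS$, a condition which is unchanged when $T$ is replaced by $T^*$. So adjoining $\psi$ to $\Phi$ retains exactly those admissible components on which $\psi(z)=\psi(w)$ identically.
\end{rem}

\section{Proofs of Theorems \ref{hecke} and \ref{disk}}\label{s5}

We keep the assumptions of Theorem \ref{main}. Let $\cR$ be the union of the admissible components.

\begin{lem}\label{equiv}
$\cR$ is an equivalence relation on $Y$. Its classes are the sets $[a]$.
\end{lem}

\begin{proof}
The diagonal is an admissible component, and $C^{-1}$ is admissible whenever $C$ is. Let $(x,y)\in C_1$ and $(y,z)\in C_2$, with $C_1,C_2$ admissible. By Lemmas \ref{easy} and \ref{lift}, the kernel of $\cE_{C_1}\cE_{C_2}$ is almost everywhere the matrix product of $\chi_{C_1}$ and $\chi_{C_2}$. This product is at least $1$ on a neighborhood of $(x,z)$ in $\cS$. By Proposition \ref{adm}, $(x,z)\in\cR$.
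\end{proof}

For each admissible $C$ choose a variety $E_C\supseteq Z$ as in the definition, and let $N=\Phi(\bigcup_CE_C)$. This set need not be closed. But $\Phi$ is locally Lipschitz, so $h_{2d-1}(N)=0$. Call a point of $Y$ or of $\cS$ \emph{good} if it does not lie over $N$. Almost every point is good.

Two good points of $Y$, or of one component of $\cS$, can be joined there by a path of good points. To see this, it suffices, by using a chain of sheets, to join two points $u,v\in\Delta\setminus N$ in $\Delta\setminus N$ for a ball $\Delta$. Radial projection from $u$, or from $v$, maps $N$ to a null subset of the unit sphere. So for almost every $w\in\Delta$ the segments $[u,w]$ and $[w,v]$ miss $N$.

\begin{lem}\label{transport}
\begin{itemize}
\item[(1)] Each path $\alpha$ of good points from $x$ to $x'$ in $Y$ induces a bijection $\theta_\alpha:[x]\to[x']$ with $\theta_\alpha(x)=x'$. For $y_1,y_2\in[x]$, the pairs $(y_1,y_2)$ and $(\theta_\alpha y_1,\theta_\alpha y_2)$ lie in the same component of $\cS$.
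\item[(2)] If $a$ is good, the orbits of $G_a$ on $[a]\times[a]$ are exactly the sets $C\cap([a]\times[a])$ with $C$ admissible.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $y\in[x]$, say $(x,y)\in C$. Since $\alpha$ avoids $E_C$, it lifts to a path $(\alpha,\eta_y)$ in $C$ starting at $(x,y)$. Then $\eta_y$ is the unique $\Phi$-lift of $\Phi\circ\alpha$ in $Y$ that starts at $y$. Put $\theta_\alpha(y)=\eta_y(1)$. The reversed path gives the inverse map, and $(\eta_{y_1},\eta_{y_2})$ is a path in $\cS$.

(2) Two lifts of the same loop form a path in $\cS$, so each orbit lies in one component. That component is admissible by Lemma \ref{equiv}. Every admissible $C$ meets $\{a\}\times[a]$, in exactly $m(C)$ points. If $(x,y)$ and $(x',y')$ belong to $C\cap([a]\times[a])$, join them by a path $(\alpha,\eta)$ of good points in $C$. Then $\Phi\circ\alpha$ is a loop, so $\theta_\alpha\in G_a$. This permutation sends $(x,y)$ to $(x',y')$.
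\end{proof}

\noindent\textbf{Proof of Theorem \ref{hecke}.}
Fix a good point $a$. By Lemma \ref{transport}(2), $G_a$ is transitive and the orbits of $H_a$ have the finite cardinalities $m(C)$.

Let $c$ be a locally constant function on $\cS$ that vanishes off $\cR$, and let $A(c)$ be its restriction to $[a]\times[a]$, viewed as a matrix. For $w\in\Phi(Y)\setminus N$, the matrix $c|_{Y_w\times Y_w}$ is block diagonal, with one block for each class. By Lemma \ref{transport}(1), every block is a copy of $A(c)$, under an identification independent of $c$. Together with Lemma \ref{lift}, this shows that $T\mapsto A(c_T)$ is an injective unital $*$-homomorphism from $\V$ into the bounded operators on $\ell^2([a])$. An operator belongs to $G_a'$ exactly when its matrix is constant on the orbits in $[a]\times[a]$. So the range lies in $G_a'$.

Conversely, let $A\in G_a'$. By Lemma \ref{transport}(2), $A=A(c)$ for some $c$ as above. The block decomposition shows that $K_c$ is a bounded operator in $\mathcal D'$. Since $\|c\|\le\|A\|$, formula (\ref{series}) shows that $K_cg$ is holomorphic for $g\in\cH$. Thus $K_c\cH\subseteq\cH$. The same argument for $A^*$ gives $K_c^*\cH\subseteq\cH$. Hence $T=K_c|_\cH$ belongs to $\V$, and $c_T=c$. This proves that $\V\cong G_a'$.

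The isomorphism sends $\cE_C$ to $A(\chi_C)$. It remains to show that these matrices generate $G_a'$. This is a standard fact about Hecke pairs (compare \cite{BC}), and we include the argument. Let $S$ commute with all $A(\chi_C)$, and let $A\in G_a'$. Enumerate the orbits, and let $A_k$ be obtained from $A$ by keeping only the entries in the first $k$ orbits. For basis vectors $e_x,e_y$ we have $A_ke_x\to Ae_x$ and $A_k^*e_y\to A^*e_y$. Passing to the limit in
$$\langle SA_ke_x,e_y\rangle=\langle Se_x,A_k^*e_y\rangle$$
gives $SA=AS$. The bicommutant theorem finishes the proof. \hfill$\square$

\begin{rem}\label{proper}
Let $\Phi$ be bounded and proper on an arbitrary bounded domain. By \cite[Theorem 15.1.9]{Ru}, $E=\Phi^{-1}(\Phi(Z))$ is a zero variety, and $\Phi$ is a finite covering on $\Omega\setminus E$. So every component of $\cS$ is admissible. The conclusion of Proposition \ref{adm} is then automatic, and Theorems \ref{main} and \ref{hecke} hold without saturation. The manifold used in \cite{HZ} is $\cS\setminus p_1^{-1}(E)$, which has the same number of components as $\cS$. This gives \cite[Theorem 1.1]{HZ}.

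In this case $G_a$ is the usual monodromy group. If its irreducible representations occur in $\ell^2([a])$ with nonzero multiplicities $k_1,\dots,k_s$, then $\V\cong M_{k_1}(\C)\oplus\dots\oplus M_{k_s}(\C)$. In particular, $\V$ is abelian if and only if the monodromy representation is multiplicity free.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{disk}.}
The disk is saturated, and its zero varieties are its closed discrete subsets.

(1) The curve $\Gamma=\{(z,w)\in\D^2:\phi(z)=\phi(w)\}$ contains no horizontal or vertical disk. So $\Gamma\setminus\cS$ is closed and discrete, and it contains the singular points of $\Gamma$. Hence $C\mapsto\overline C$ is a bijection from the components of $\cS$ onto the irreducible components of $\Gamma$. If both projections of $\overline C$ are proper, then $C$ is admissible with
$$E=Z\cup p_1(\overline C\setminus C)\cup p_2(\overline C\setminus C),$$
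because a proper local homeomorphism is a finite covering.

Conversely, let $C$ be admissible. The coefficients of
$$P_C(z,t)=\prod_{w:\,(z,w)\in C}(t-w),\qquad z\in\D\setminus E_C,$$
are bounded, so they extend holomorphically to $\D$. For every $z\in\D$ the roots lie in $\overline\D$. Let $|\zeta|=1$. The function $P_C(\cdot,\zeta)$ has no zero outside $E_C$, and it is the limit of the zero-free functions $P_C(\cdot,r\zeta)$ as $r\downarrow1$. By Hurwitz's theorem it has no zero in $\D$. So all roots lie in $\D$. By continuity of the roots, $\overline C$ is the full zero set of $P_C$ in $\D\times\C$, and $p_1$ is proper on it. The same argument applies to $p_2$. The criterion for irreducibility now follows from Theorem \ref{main}.

(2) We form a product of local inverses, an idea of Thomson \cite{T}. There are finitely many admissible components. Let $P=\prod_CP_C$, of degree $k=\sum_Cm(C)$ in $t$. Its zero set is $\overline\cR$, which is symmetric. Fix a good point $a$ and put
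$$B(z)=\prod_{P(z,w)=0}\frac{w-a}{1-\overline aw},$$
with roots counted according to multiplicity. This function is continuous on $\D$ and holomorphic off a discrete set, so it is holomorphic. Since $p_2$ is proper on $\overline\cR$, we have $|B(z)|\to1$ as $|z|\to1$. Thus $B$ is a finite Blaschke product.

By symmetry, $B(z)=0$ if and only if $(a,z)\in\overline\cR$, that is, $z\in[a]$. These $k$ points are good, and at each of them exactly one factor vanishes, to first order. So $B$ has degree $k$. For good $z$, the function $B$ is constant on the $k$ points of $[z]$, and hence $[z]=B^{-1}(B(z))$. Taking closures gives $\overline\cR=\{(z,w)\in\D^2:B(z)=B(w)\}$. So $\phi$ and $B$ have the same proper correspondences. The operator $\cE_Cf=\sum_\rho(f\circ\rho)\rho'$ depends only on $\overline C$. By Theorem \ref{main}, $\V(\phi,\D)=\V(B,\D)$, and this algebra is abelian by \cite{DPW}. \hfill$\square$

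\section{Some examples of $\V(\Phi,\Omega)$}\label{s6}

The first example shows why components have to be counted on $\widehat\Omega$.

\begin{exam}
Let $\mathbb B_2$ be the unit ball of $\C^2$, and put
$$\Omega=\mathbb B_2\setminus\{z:|z|=\tfrac12,\ \operatorname{Re}z_1\ge0\},\qquad\Phi(z)=(z_1^2,z_2).$$
By Hartogs' theorem $\widehat\Omega=\mathbb B_2$, so $\dim\V(\Phi,\Omega)=2$. On $\Omega$ itself, the sphere $|z|=\frac12$ cuts the graph of $z\mapsto(-z_1,z_2)$ into two pieces. So there $\cS_\Phi$ has three components, and only the diagonal is admissible.
\end{exam}

The rest of this section proves Theorem \ref{three}. Let $(\mathcal M_1,\omega_1)$ be $L^\infty$ of the circle with the Haar state. For $n\ge2$, let $\mathcal M_n$ be the algebra of all bounded operators on $\ell^2(\{0,1,2,\dots\})$, and let $\omega_n$ be the state with diagonal density $\big((1-\frac1n)n^{-p}\big)_{p\ge0}$.

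\begin{thm}\label{free}
For any positive integers $n_1,\dots,n_r$ there is $\phi\in H^\infty(\D)$ such that $\V(\phi,\D)$ is $*$-isomorphic to the free product
$$(\mathcal M_{n_1},\omega_{n_1})*\dots*(\mathcal M_{n_r},\omega_{n_r}).$$
\end{thm}

We construct $\phi$ so that $\phi\circ B_i=\phi$ for finite Blaschke products $B_i$ of degrees $n_i$. Symbols that satisfy a functional equation under a non-invertible self-map of the disk were used by Cowen \cite{Co} to study commutants on the Hardy space. Our arrangement of the $B_i$ is a form of Klein's combination method, which Bullett \cite{Bu} adapted to holomorphic correspondences. Admissibility and the groups $G_a$ are conformally invariant, so we work on the upper half-plane $\HH$.

\medskip
\noindent\emph{The maps $B_i$.}
For each $n$ there is a proper holomorphic map $R:\HH\to\HH$ of degree $n$ whose monodromy group is the full symmetric group. For $n\ge2$, restrict $z^n-nz$ to the preimage of a large disk and apply Riemann maps. This polynomial has $n-1$ distinct critical values, so its monodromy group is transitive and generated by transpositions. After composing with an automorphism of $\HH$, we have
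$$R(z)=-\sum_{j=1}^n\frac{s_j}{z-t_j},\qquad t_j\in\mathbb R,\quad s_j>0,\quad\sum_js_j=1 .$$
Replace $R(z)$ by $\varepsilon^{-1}R(z/\varepsilon)$. This multiplies the $t_j$ by $\varepsilon$ and the critical values by $\varepsilon^{-1}$. As $\varepsilon\to0$, the function $R(1/\zeta)$ tends to $-\zeta$ locally uniformly in $\C$. Also $\im R(z)=\im z\sum_js_j|z-t_j|^{-2}$. So for small $\varepsilon$:
\begin{itemize}
\item[(a)] on $\{|z|>\frac14\}$ the map $R$ is injective and $|R(z)|<\frac{3}{2|z|}$;
\item[(b)] for $z\in\HH$, we have $\im R(z)\ge2\im z$ if $|z|\le\frac12$, and $\im R(z)\le\frac12\im z$ if $|z|\ge2$.
\end{itemize}
Choose such a map $R_i$ of degree $n_i$ for each $i$, and put
$$a_i=20i,\qquad b_i=20i+10,\qquad B_i(z)=b_i+R_i(z-a_i)\qquad(1\le i\le r).$$
Here $i$ is the index, so $a_i$ and $b_i$ are real. By taking the successive values of $\varepsilon$ small enough, we arrange that the critical values of $B_i:\HH\to\HH$ lie in an open disk $\Delta_i\subset\{\im z>3\}$, and that these disks are pairwise disjoint. The monodromy group of $B_i$ over $\Delta_i$ is still the symmetric group. So $B_i^{-1}(\Delta_i)$ is connected, and by the Riemann--Hurwitz formula it is simply connected. Put
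$$P_i=\{z\in\HH:|z-a_i|\le1\},\qquad Q_i=B_i(\HH\setminus P_i),\qquad F=\HH\setminus\bigcup_i(P_i\cup Q_i).$$
By (a), $Q_i\subset\{|z-b_i|<\frac32\}$. So the $2r$ sets $P_i,Q_i$ are pairwise disjoint, and $\Delta_i\subset F$.

Let $\mathcal G$ be the graph with vertex set $\HH$ that has, for each $z$ and each $i$, an edge with label $i$ directed from $z$ to $B_i(z)$.

\begin{lem}\label{tree}
Each component of $\mathcal G$ is a tree with exactly one vertex in $F$. There is a bounded holomorphic function $\phi$ on $\HH$ whose fibres are the vertex sets of these trees.
\end{lem}

\begin{proof}
Define $\beta:\HH\setminus F\to\HH$ by $\beta=B_i$ on $P_i$ and $\beta=(B_i|_{\HH\setminus P_i})^{-1}$ on $Q_i$. We claim that for each $v\notin F$, either $\beta(v)\in F$ or $\im\beta(v)\ge2\im v$. If $v\in P_i$ and $|v-a_i|>\frac12$, then (a) gives $|\beta(v)-b_i|<3$ and $\beta(v)\notin Q_i$, so $\beta(v)\in F$. If $v\in Q_i$ and $|\beta(v)-a_i|<2$, then $\beta(v)\in F$ because $\beta(v)\notin P_i$. The remaining cases follow from (b). Since $\im z$ is bounded on $\HH\setminus F$, every $\beta$-orbit reaches $F$.

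Assign the edge from $z$ to $B_i(z)$ to the vertex $z$ if $z\in P_i$, and to the vertex $B_i(z)\in Q_i$ otherwise. This is a bijection from the edges onto $\HH\setminus F$, and the edge assigned to $v$ joins $v$ and $\beta(v)$. Define the height of a vertex to be the number of steps its $\beta$-orbit needs to reach $F$. Every edge joins consecutive heights, and every vertex outside $F$ has exactly one edge leading down. The first assertion follows.

The boundary of $F$ in $\HH$ consists of the semicircles $\gamma_i=\{z\in\HH:|z-a_i|=1\}$ and the arcs $B_i(\gamma_i)$. Let $U$ be obtained from $F\cup\bigcup_i\gamma_i$ by gluing each $z\in\gamma_i$ to $B_i(z)$. As a set, $U$ is a copy of $F$. Near the whole circle $|z-a_i|=1$ the map $B_i$ is conformal and commutes with conjugation, and it sends the inner side of $\gamma_i$ into $F$. So $U$ is a Riemann surface. The same gluing performed on the Riemann sphere gives a compact Riemann surface in which $U$ is a subdomain with analytic boundary.

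Topologically, $U$ is a disk with $r$ untwisted bands, and the two ends of each band are adjacent along the boundary of the disk. So $U$ is a sphere with $r+1$ holes, and a small neighborhood of $\overline U$ is planar. By Koebe's uniformization theorem this neighborhood embeds conformally in the sphere. Hence we may regard $U$ as a bounded plane domain.

Let $\phi(z)\in U$ be the point given by the vertex in $F$ of the tree containing $z$. By the definition of the complex structure on $U$, the map $\phi$ is holomorphic on a neighborhood of $F$. For any $z\in\HH$, following the $\beta$-orbit of $z$ gives a composition $\sigma$ of maps $B_i$ and inverse branches, holomorphic near $z$, with $\sigma(z)\in F$ and $\phi\circ\sigma=\phi$. So $\phi$ is holomorphic on $\HH$.
\end{proof}

By Theorem \ref{disk}(1), the graph of $B_i$ is the closure of an admissible component of $\cS_\phi$. Let $a$ be good. Its fibre contains no critical point of $\phi$, so by Lemma \ref{equiv} the class $[a]$ is the entire tree through $a$. Since $\phi'=(\phi'\circ B_i)B_i'$, no vertex of this tree is a critical point of $B_i$. Thus each vertex has one outgoing edge and $n_i$ incoming edges with label $i$. The maps $\theta_\alpha$ of Lemma \ref{transport} and the elements of $G_a$ preserve components of $\cS_\phi$. So they are isomorphisms of labelled directed trees.

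The \emph{type} of a pair $(x,y)$ of vertices of a tree is the sequence of labels and directions along the geodesic from $x$ to $y$.

\begin{lem}\label{types}
Two pairs in $[a]\times[a]$ lie in the same $G_a$-orbit if and only if they have the same type.
\end{lem}

\begin{proof}
We have seen that $G_a$ preserves types. For the converse we use induction on the length of the geodesic. For length zero the assertion is the transitivity of $G_a$. By the inductive hypothesis it suffices to consider pairs $(x,y)\ne(x,y')$ of the same type whose geodesics agree up to the penultimate vertex $v$. Then $B_i(y)=B_i(y')=v$ for some $i$. By Lemma \ref{transport}(2), we must show that the two pairs lie in the same component of $\cS_\phi$. By Lemma \ref{transport}(1), we may pass to another good tree and assume that $v\in\Delta_i$.

We use the following construction. Let $O$ be a simply connected domain with a base point $o$, and let $\iota:O\to\Delta_i$ be holomorphic with $\iota(o)=v$. Suppose that $\xi:O\to\HH$ is holomorphic, $\phi\circ\xi=\phi\circ\iota$ and $\xi(o)\ne v$. Then $\xi$ omits every $\Delta_j$. Otherwise $\xi=\iota$ on an open set, since $\phi$ is injective on $F$, and so $\xi(o)=v$. Hence $\xi$ can be lifted through any $B_j$, with any prescribed preimage of $\xi(o)$ as value at $o$. It can also be composed with any $B_j$. Both operations preserve the equation $\phi\circ\xi=\phi\circ\iota$. So we can move $\xi(o)$ along any path in the tree that avoids $v$.

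If $x\ne v$, let $u$ be the vertex preceding $v$ on the geodesic from $x$.

\emph{Case 1: $x=v$, or $B_i(u)\ne v$.} Take $O=\Delta_i$, $o=v$ and $\iota=\mathrm{id}$. There is a holomorphic $\xi:O\to\HH$ with $\phi\circ\xi=\phi$ and $\xi(v)=x$. For $x=v$ take the identity. Otherwise $u=B_j(v)$ for some $j$, or $B_j(u)=v$ for some $j\ne i$. We then start the construction from $B_j$, or from the branch of $B_j^{-1}$ on $\Delta_i$ that sends $v$ to $u$. Put
$$\Sigma=B_i^{-1}(\Delta_i),\qquad\kappa(t)=(\xi(B_i(t)),t).$$

\emph{Case 2: $B_i(u)=v$.} Then $u$ differs from $y$ and $y'$. Take $O=B_i^{-1}(\Delta_i)$, $o=u$ and $\iota=B_i$. Starting from the identity, the construction gives $\xi:O\to\HH$ with $\phi\circ\xi=\phi$ and $\xi(u)=x$. Put
$$\Sigma=\{(s,t)\in O^2:s\ne t,\ B_i(s)=B_i(t)\text{ is not a critical value of }B_i\}$$
and $\kappa(s,t)=(\xi(s),t)$. Here $\Sigma$ is connected because the monodromy group of $B_i$ over $\Delta_i$ is doubly transitive.

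In both cases $\kappa$ maps a connected Riemann surface $\Sigma$ holomorphically into $\{\phi(z)=\phi(w)\}$, and its image contains $(x,y)$ and $(x,y')$. The set $\kappa^{-1}(\cS_\phi)$ is the complement of a closed discrete subset of $\Sigma$, so it is connected. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{free}.}
By Theorem \ref{hecke} and Lemma \ref{types}, the algebra in question is $G_a'$, and it is generated by the characteristic matrices $A_\sigma$ of the types $\sigma$. The normal state $\omega(A)=\langle Ae_a,e_a\rangle$ is faithful on $G_a'$, because $e_a$ is cyclic for $G_a$.

Define isometries $S_i\in G_a'$ by $(S_ig)(x)=n_i^{-1/2}g(B_i(x))$. Let $\mathcal A_i$ be the $*$-algebra generated by $S_i$. It is spanned by the operators $S_i^pS_i^{*q}$ with $p,q\ge0$. A geodesic that uses only the label $i$ consists of some number $p$ of forward steps followed by some number $q$ of backward steps. Write $A_{p,q}$ for the matrix of this type, with $A_{p,q}=0$ if the type does not occur. The $(x,y)$ entry of $n_i^{(p+q)/2}S_i^pS_i^{*q}$ is $1$ if the iterates satisfy $B_i^{\circ p}(x)=B_i^{\circ q}(y)$, and $0$ otherwise. Hence
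$$n_i^{(p+q)/2}S_i^pS_i^{*q}=\sum_{k=0}^{\min(p,q)}A_{p-k,\,q-k},\qquad\omega(S_i^pS_i^{*q})=\delta_{pq}\,n_i^{-p}.$$
It follows that $\mathcal A_i\cap\ker\omega$ is spanned by the matrices of the nonempty types that use only the label $i$.

Concatenate nontrivial geodesics, each with a single label, so that consecutive labels differ. The resulting path does not backtrack, and in a tree it cannot be closed. So the corresponding product of matrices has zero diagonal. Therefore $\mathcal A_1,\dots,\mathcal A_r$ are free with respect to $\omega$, and so are their weak closures. Splitting a geodesic into maximal segments with a single label shows that every $A_\sigma\ne I$ is such a product. Hence $(G_a',\omega)$ is the free product of the algebras $(\mathcal A_i'',\omega)$.

If $n_i=1$, then $S_i$ is a Haar unitary. If $n_i\ge2$, the operators $e_{pq}=S_i^p(I-S_iS_i^*)S_i^{*q}$ are matrix units, and $\omega(e_{pq})=\delta_{pq}(1-\frac1{n_i})n_i^{-p}$. Since $\omega$ is faithful and normal, $\sum_pe_{pp}=I$. So $S_i=\sum_pe_{p+1,p}$, and the matrix units generate $\mathcal A_i''$. In both cases $(\mathcal A_i'',\omega)\cong(\mathcal M_{n_i},\omega_{n_i})$. \hfill$\square$

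\medskip
\noindent\textbf{Proof of Theorem \ref{three}.}
Theorem \ref{free} with $r=1$ and $n_1=2$ gives a factor of type $\mathrm I_\infty$.

For the other cases we use a theorem of Ueda \cite[Theorem 3.4]{Ue}. Let $\mathcal N_1,\mathcal N_2\ne\C$ be von Neumann algebras with faithful normal states, at least one of them diffuse. Then their free product is a factor of type $\mathrm{II}_1$ or $\mathrm{III}_\lambda$ with $\lambda\ne0$. Its Connes invariant $T$ is the set of real $t$ at which both modular groups are trivial.

The algebra $\mathcal M_1$ is diffuse, and the modular group of $\omega_n$ is trivial at $t$ exactly when $t\log n\in2\pi\mathbb Z$. For $n\ge2$, the degrees $(1,n)$ therefore give a factor with $T=(2\pi/\log n)\mathbb Z$, which has type $\mathrm{III}_{1/n}$. For the degrees $(1,2,3)$, apply the theorem again to the diffuse algebra $\mathcal M_1*\mathcal M_2$ and to $\mathcal M_3$. This gives
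$$T\subseteq\frac{2\pi}{\log2}\mathbb Z\cap\frac{2\pi}{\log3}\mathbb Z=\{0\},$$
so the factor has type $\mathrm{III}_1$. \hfill$\square$

\begin{rem}
In a type III factor on a separable Hilbert space, every nonzero projection is equivalent to the identity. So for the type III symbols above, $M_\phi$ has no minimal reducing subspace, and its restriction to every nonzero reducing subspace is unitarily equivalent to $M_\phi$ itself.
\end{rem}

\begin{thebibliography}{GHLZ}
\footnotesize

\bibitem[Be]{Be} S.~Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. \textbf{270} (1982), 685--691.

\bibitem[BC]{BC} J.-B.~Bost and A.~Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem[Bu]{Bu} S.~Bullett, \emph{A combination theorem for covering correspondences and an application to mating polynomial maps with Kleinian groups}, Conform. Geom. Dyn. \textbf{4} (2000), 75--96.

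\bibitem[Co]{Co} C.~Cowen, \emph{An analytic Toeplitz operator that commutes with a compact operator and a related class of Toeplitz operators}, J. Funct. Anal. \textbf{36} (1980), 169--184.

\bibitem[De]{De} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[DKX]{DKX} R.~Douglas, D.~Keshari and A.~Xu, \emph{Generalized bundle shift with application to multiplication operator on the Bergman space}, arXiv:1409.4126.

\bibitem[DPW]{DPW} R.~Douglas, M.~Putinar and K.~Wang, \emph{Reducing subspaces for analytic multipliers of the Bergman space}, J. Funct. Anal. \textbf{263} (2012), 1744--1765.

\bibitem[DSZ]{DSZ} R.~Douglas, S.~Sun and D.~Zheng, \emph{Multiplication operators on the Bergman space via analytic continuation}, Adv. Math. \textbf{226} (2011), 541--583.

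\bibitem[Gh]{Gh} G.~Ghosh, \emph{Multiplication operator on the Bergman space by a proper holomorphic map}, J. Math. Anal. Appl. \textbf{510} (2022), Paper No. 126026.

\bibitem[GHLZ]{GHLZ} D.~Guo, H.~Huang, S.~Li and X.~Zhao, \emph{A new perspective on Riemann surfaces and von Neumann algebras via thin Blaschke products}, arXiv:2611.00933.

\bibitem[GH1]{GH1} K.~Guo and H.~Huang, \emph{On multiplication operators of the Bergman space: similarity, unitary equivalence and reducing subspaces}, J. Operator Theory \textbf{65} (2011), 355--378.

\bibitem[GH2]{GH2} K.~Guo and H.~Huang, \emph{Multiplication operators defined by covering maps on the Bergman space: the connection between operator theory and von Neumann algebras}, J. Funct. Anal. \textbf{260} (2011), 1219--1255.

\bibitem[GH3]{GH3} K.~Guo and H.~Huang, \emph{Geometric constructions of thin Blaschke products and reducing subspace problem}, Proc. London Math. Soc. \textbf{109} (2014), 1050--1091.

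\bibitem[GH4]{GH4} K.~Guo and H.~Huang, \emph{Multiplication operators on the Bergman space}, Lecture Notes in Mathematics \textbf{2145}, Springer, Heidelberg, 2015.

\bibitem[Ho]{Ho} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd edition, North-Holland, Amsterdam, 1990.

\bibitem[HZ]{HZ} H.~Huang and D.~Zheng, \emph{Multiplication operators on the Bergman space of bounded domains}, arXiv:1511.01678.

\bibitem[Ru]{Ru} W.~Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.

\bibitem[ST]{ST} S.~\c{S}ahuto\u{g}lu and A.~Tikaradze, \emph{On a theorem of Bishop and commutants of Toeplitz operators in $\C^n$}, arXiv:1606.07780.

\bibitem[Ta]{Ta} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.

\bibitem[T]{T} J.~Thomson, \emph{The commutant of a class of analytic Toeplitz operators}, Amer. J. Math. \textbf{99} (1977), 522--529.

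\bibitem[Ti]{Ti} A.~Tikaradze, \emph{Multiplication operators on the Bergman spaces of pseudoconvex domains}, New York J. Math. \textbf{21} (2015), 1327--1345.

\bibitem[Ue]{Ue} Y.~Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras}, Adv. Math. \textbf{228} (2011), 2647--2671.

\bibitem[Xu]{Xu} A.~Xu, \emph{Local-inverse hypergroups and reducing subspaces of multiplication operators on the Bergman space}, arXiv:2612.12283.

\end{thebibliography}
\end{document}
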